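\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\begin{center}
{\Large\bf Sharp decay law for the massless Dirac field\\[1mm] around the Born-Infeld black hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

In this paper we determine analytically how a massless Dirac field decays outside a Born-Infeld black hole, for every mass $M$, charge $Q$ and non-linear parameter $\beta$ that admit a horizon. We prove a lower bound on the damping of all quasinormal modes, and we find the exact leading late-time term of each partial wave and of the full field. At fixed radius a generic localized field decays as $t^{-4}$ if the black hole is not extreme. If it is extreme, the exponent is $\min(4,1+2\alpha)$, where $\alpha^2=(4\beta^2Q^2+1)/(4\beta^2Q^2-1)$. The same proof gives $t^{-4}$ for every Reissner-Nordstr\"om black hole. Hence the Born-Infeld exponent never exceeds the Reissner-Nordstr\"om one, and it is strictly smaller for extreme black holes with $\beta^2Q^2>13/20$.

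\section{Introduction}

A field outside a black hole first rings at the quasinormal mode (QNM) frequencies \cite{kok}. The ringing then gives way to a power-law tail \cite{price}, which comes from a branch cut of the Green's function \cite{leaver,ching}. A proof of decay has to control all the overtones, the cut and the sum over angular momenta.

For scalar fields, Price's law was proved in the works of Donninger, Schlag and Soffer \cite{dss}, Hintz \cite{hintz}, and Angelopoulos, Aretakis and Gajic \cite{aag1}, who also treated the extreme Reissner-Nordstr\"om black hole \cite{aag2}. Matching and scaling arguments indicate that the $AdS_2$ throat of an extreme black hole can produce non-integer powers; see Faulkner et al.\ \cite{flmv} and Gralla and Zimmerman \cite{gz}. Such tails were established for scalar equations by Gajic \cite{gajic} and by Fang and Apetroaie \cite{fa}.

Less is known for spinors. Iantchenko \cite{ian} obtained QNM expansions in the presence of a positive cosmological constant, where there is no tail. Ma and Zhang \cite{mz1} proved the sharp $t^{-4}$ law for the Schwarzschild black hole. They conjectured $t^{-2l-3}$ for the higher multipoles, and later remarked that their method for integer spins would apply \cite{mz2}. Millet \cite{millet} found the leading term for non-extreme Kerr black holes. We know of no proof of a sharp tail for the massless Dirac field around a charged or an extreme black hole.

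Here we study the black hole \cite{garcia} of Born-Infeld electrodynamics \cite{born}. Fernando \cite{fer} computed its Dirac QNM's by the sixth order WKB method. The modes in that sample were all damped, and more strongly than the Reissner-Nordstr\"om modes they were compared with. The sample contained only black holes of Schwarzschild type, and an analytic treatment of all parameters was posed as an open problem. Other studies of the QNM's of this black hole \cite{fer2,breton,lee} also use the WKB or the eikonal approximation.

We solve the problem for the Dirac field with no approximation and no restriction on the parameters. Theorem 1 bounds the damping of every QNM from below. Theorem 2 gives the exact tail of every partial wave, with its coefficient, and controls their sum. It includes the Reissner-Nordstr\"om and Schwarzschild black holes, and so proves the $t^{-2l-3}$ law at fixed radius there. It also shows that the ordering of decay rates found in \cite{fer} does not persist at late times, and that it is reversed at extremality when the non-linearity is weak.

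Section 2 describes the geometry and section 3 the spinor equations. The QNM's are studied in section 4 and the late-time decay in section 5. Section 6 contains the conclusions.

\section{The Born-Infeld black hole}

The metric is $ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$. We write the usual hypergeometric expression for $f$ as an integral,
\begin{equation}
f=1-\frac{2M}{r}+\frac2r\int_r^\infty \E(r')\,dr',\qquad
\E=\beta\left(\sqrt{\beta^2r^4+Q^2}-\beta r^2\right).
\end{equation}
We take $Q\ge0$ and allow $\beta=\infty$, for which $\E=Q^2/2r^2$ and the metric is Reissner-Nordstr\"om. Our only assumption is that $f$ has a positive zero. The largest one is the horizon $r_+$, and $M>0$ follows. Note that
\begin{equation}\label{df}
\frac{d(rf)}{dr}=1-2\E,\qquad \frac{d\E}{dr}=-\frac{2\beta r\E}{\sqrt{\beta^2r^4+Q^2}} .
\end{equation}
The black hole is extreme if $df/dr$ vanishes at $r_+$, that is, if $\E(r_+)=1/2$. This requires $\beta Q>1/2$, and eq.(\ref{df}) then gives $f\simeq(r-r_+)^2/L^2$ with
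\begin{equation}\label{alpha}
r_+^2=Q^2-\frac1{4\beta^2},\quad L^2=Q^2+\frac1{4\beta^2},\quad
\alpha\equiv\frac{L}{r_+}=\sqrt{\frac{4\beta^2Q^2+1}{4\beta^2Q^2-1}}\ \ge1 .
\end{equation}

Define the function $w$, the tortoise coordinate $x$ and the isotropic radius $\rho$ by
\begin{equation}
w=\frac{\sqrt f}{r},\qquad dx=\frac{dr}{f},\qquad \frac{d\rho}{\rho}=w\,dx,\qquad \lim_{r\to\infty}\frac\rho r=1 .
\end{equation}
We need three properties of the geometry.

\medskip\noindent
(i) {\it There is a single barrier.} Write $d(w^2)/dr=-2P/r^4$. By eq.(\ref{df}),
\[
P=\frac r2\,(3f-1+2\E),\qquad \frac{dP}{dr}=1-\frac{2\beta Q^2}{\sqrt{\beta^2r^4+Q^2}} .
\]
Thus $P$ is convex. It is negative just outside $r_+$, where $w$ increases, and positive for large $r$. It therefore changes sign once, and $w$ rises to one maximum and then falls. (See \cite{cgp} for general results of this kind.) We place the maximum at $x=0$.

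\medskip\noindent
(ii) {\it Infinity.} The function $f$ is analytic in $1/r$, and $\rho=r-M+O(1/r)$. Hence $dx/d\rho=r/(\rho\sqrt f)=1+2M/\rho+O(\rho^{-2})$ is analytic in $1/\rho$.

\medskip\noindent
(iii) {\it The horizon.} In the non-extreme case, $w$ lies between two constant multiples of $e^{\kappa x}$ for $x\le0$, where $\kappa>0$ is the surface gravity, and $\rho$ tends to a limit $\rho_+>0$. In the extreme case, $\ln\rho-\alpha\ln(r-r_+)$ is analytic at $r_+$, so that $\rho_+=0$. We then let $\tilde\rho$ be the constant multiple of $\rho^{-1/\alpha}$ for which $(r-r_+)\tilde\rho\to L^2$. Then $1/\tilde\rho$ is an analytic coordinate at $r_+$, and
\[
w\,dx=-\alpha\,\frac{d\tilde\rho}{\tilde\rho},\qquad
-\frac{dx}{d\tilde\rho}=\frac{\alpha r}{\tilde\rho\sqrt f}=1+\frac{\tilde b}{\tilde\rho}+O(\tilde\rho^{-2}).
\]
The last function is analytic in $1/\tilde\rho$, and $\tilde b$ is a real constant. For $\beta=\infty$ we have $\alpha=1$, $\tilde\rho=M^2/\rho$ and $\tilde b=2M$, which is the inversion of Couch and Torrence \cite{ct}.

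\medskip
In all cases $w\le C/(1+|x|)$.

\section{Massless spin $\frac12$ field around the black hole}

The Dirac equation is separated in \cite{fer}. The independent components of a spinor of definite chirality are
\begin{equation}\label{sum}
\frac{1}{rf^{1/4}}\sum_{l,m}\left(iF_{lm}\;{}_{\frac12}Y_{lm},\ \ G_{lm}\;{}_{-\frac12}Y_{lm}\right),\qquad \lambda=l+\tfrac12=1,2,\dots
\end{equation}
The other chirality follows by charge conjugation. For the time dependence $e^{-i\omega t}$ the radial equations are $G'-i\omega G+WF=0$ and $F'+i\omega F+WG=0$, where $W=\lambda w$ and a prime denotes $d/dx$. We set $u=(F-G)/\sqrt2$, $v=i(F+G)/\sqrt2$ and $\psi=(u,v)^T$. The evolution equation becomes
\begin{equation}\label{evol}
i\partial_t\psi=H\psi,\qquad H=-J\partial_x+W\sigma_1,
\end{equation}
with
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
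\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The operator $H$ is self-adjoint on $L^2(dx)$, and $H\psi=\omega\psi$ reads
\begin{equation}\label{ode}
\psi'=(W\sigma_3+\omega J)\psi .
\end{equation}
The components $u$ and $v$ obey the Schr\"odinger equations with the potentials $W^2\pm W'$ used in \cite{fer}. For two solutions of eq.(\ref{ode}) the bracket $[\psi_1,\psi_2]=u_1v_2-v_1u_2$ is constant.

\subsection{Outgoing solutions and the Green's function}

We call infinity, and also the horizon when it is extreme, a {\it long-range end}. By (ii) and (iii), eq.(\ref{ode}) has the same form at any such end,
\begin{equation}\label{model}
\frac{d\phi}{ds}=\left(\frac\nu s\,\sigma_3+\omega\,n(s)J\right)\phi,\qquad n(s)=1+\frac bs+O(s^{-2}).
\end{equation}
At infinity $\phi=\psi$ and $(s,\nu,b)=(\rho,\lambda,2M)$. At an extreme horizon $\phi=\sigma_1\psi$ and $(s,\nu,b)=(\tilde\rho,\alpha\lambda,\tilde b)$. We choose $R$ so large that $n$ is analytic for complex $|s|\ge R$, with
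\begin{equation}\label{nb}
|n-1|\le\tfrac14,\qquad |s\,d\ln n/ds|\le\tfrac12 .
\end{equation}
In particular $|\arg n|<\pi/12$.

We fix a compact interval $I$ of the $x$ axis that contains $0$, the support of the data and the points of observation. After enlarging $I$ and $R$, its endpoint at each long-range end is $s=R$. We call these endpoints $x_+$ and, in the extreme case, $x_-$. The positive constants $c$ and $C$ may depend on the black hole and on $I$, but never on $\lambda$ or $\omega$.

In the variable $z=\omega s$, eq.(\ref{model}) is
\begin{equation}\label{zeq}
\frac{d\Psi}{dz}=\left(\frac\nu z\,\sigma_3+n(z/\omega)J\right)\Psi,\qquad n(z/\omega)=1+\frac{b\omega}{z}+O\!\left(\frac{\omega^2}{z^2}\right).
\end{equation}
The coefficients are analytic in $\omega$, also at $\omega=0$. By the standard theory of irregular singular points \cite{wasow}, there is exactly one solution with
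\[
\Psi(z;\omega)=e^{-i\pi(\nu+1)/2}\,e^{iz}z^{ib\omega}\left[(i,1)^T+O(1/z)\right],\qquad z\to\infty,\quad -\pi<\arg z<2\pi .
\]
It is analytic in $\omega$ and $\ln z$ for $|z|\ge R|\omega|$. At $\omega=0$ it equals $h^+$, where
\begin{equation}\label{hankel}
h^{\pm}=\sqrt{\frac{\pi z}{2}}\left(H^{(1,2)}_{\nu-\frac12}(z),\,H^{(1,2)}_{\nu+\frac12}(z)\right)^T .
\end{equation}
For small $z$ we have $z^\nu h^+=(0,-ic_\nu)^T+O(z)$, with $c_\nu=2^\nu\Gamma(\nu+\frac12)/\sqrt\pi$. The outgoing solution of eq.(\ref{model}) is
\begin{equation}\label{phi}
\phi(s,\omega)=\frac{i\omega^\nu}{c_\nu}\,\Psi(\omega s;\omega),\qquad
\omega\in\Pi=\left\{\omega\ne0,\ -\tfrac\pi2\le\arg\omega\le\tfrac{3\pi}2\right\}.
\end{equation}
Here $\Pi$ is the plane cut along the negative imaginary axis, with both edges included. This defines $\psi_+=\phi$ at infinity and $\psi_-=\sigma_1\phi$ at an extreme horizon.

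At a non-extreme horizon we take $\psi_-=e^{-i\omega x}\left(a_1+a_2,\,i(a_1-a_2)\right)^T$, where
\[
a_1(x)=1+\int_{-\infty}^xWa_2\,dy,\qquad a_2(x)=\int_{-\infty}^xe^{2i\omega(x-y)}Wa_1\,dy .
\]
By (iii), $W(y)\le CW(x)e^{-\kappa(x-y)}$ for $y\le x\le0$. Choose a small constant $\epsilon_1<\min_Iw$, and define $x_-$ in this case as the point to the left of $I$ where $W=\epsilon_1$. For $\im\omega\ge-\kappa/4$ the integral equations are then a contraction on $x\le x_-$. The solution is analytic in $\omega$, and
\begin{equation}\label{volt}
|a_2/a_1|\le\tfrac19\ \text{ at }x_-,\qquad W\ge\epsilon_1\ \text{ on }[x_-,x_+],\qquad |x_-|\le C\ln2\lambda .
\end{equation}

The QNM's are the zeros of $D(\omega)=[\psi_-,\psi_+]$. The Green's function is
\begin{equation}\label{green}
\G(x,y;\omega)=\frac1D\begin{cases}\psi_+(x)\psi_-(y)^T,&x>y,\\ \psi_-(x)\psi_+(y)^T,&x<y.\end{cases}
\end{equation}
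For $\im\omega>0$ it is the kernel of $(H-\omega)^{-1}$.

\section{Quasinormal modes of the spinor field}

Self-adjointness excludes modes with $\im\omega>0$. This familiar fact gives no rate of decay, so we now bound $\G$ on and below the real axis. The symmetry $(\psi,\omega)\to(\sigma_3\bar\psi,-\bar\omega)$ relates negative $\re\omega$ to positive $\re\omega$.

\subsection{Real frequencies}

Let $\omega>0$. The flux $2\im(u\bar v)$ is constant for solutions of eq.(\ref{ode}). It equals $|\psi_+(+\infty)|^2$ for $\psi_+$ and $-|\psi_-(-\infty)|^2$ for $\psi_-$. Hence $D\neq0$.

Let $g$ be continuous with compact support and let $\psi=\G g$, so that $\psi'=(W\sigma_3+\omega J)\psi+Jg$. Put $\Lambda=\sup|\psi|$ and $B=\Lambda\|g\|_1$. In bounding $\Lambda/\|g\|_1$ we may assume that it exceeds $1$, and then $\|g\|_1\le\sqrt B$. The derivative of the flux is at most $2|g||\psi|$ in modulus, so
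\begin{equation}\label{flux}
|\psi(+\infty)|^2+|\psi(-\infty)|^2\le2B .
\end{equation}
The combinations $p=(u+v)/\sqrt2$ and $q=(u-v)/\sqrt2$ satisfy
\begin{equation}\label{pq}
p'=(W+\omega)q+g_1,\qquad q'=(W-\omega)p+g_2,
\end{equation}
where $|g_1|^2+|g_2|^2=|g|^2$. We use a function of Sonin type \cite{szego},
\[
K=|q|^2+k|p|^2,\qquad k=\frac{\omega-W}{\omega+W}.
\]
The cross terms cancel in $K'$, which leaves $\left|K'-k'|p|^2\right|\le2|g||\psi|$. By (i), $k'$ has the sign of $x$. We integrate from $x$ to $+\infty$ if $x\ge0$, and to $-\infty$ otherwise. With eq.(\ref{flux}) this gives
\begin{equation}\label{K}
K\le4B\quad\text{for all }x .
\end{equation}

Let $N=\int_{W\ge\omega/2}(\omega+W)\,dx$. We consider three regions.

Where $W\le\omega/2$, we have $k\ge1/3$ and so $|p|^2\le12B$.

Where $W\le\omega$, we have $|q|^2\le4B$. Integrating the equation for $p$ inwards from the first region gives $|p|\le(5+2N)\sqrt B$.

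On the interval where $W\ge\omega$, if there is one,
\[
(\re p\bar q)'\ge(W+\omega)|q|^2-|g||\psi| .
\]
The bounds already found at its endpoints give $\int(W+\omega)|q|^2dx\le(21+8N)B$ over this interval. The equation for $p$ and the Cauchy-Schwarz inequality then give $|p|\le C(1+N)\sqrt B$ on it.

Finally, $|q|^2\le4B+|p|^2$ everywhere by eq.(\ref{K}). Thus $\Lambda^2\le C(1+N)^2\Lambda\|g\|_1$. Letting $g$ tend to a point source, and using $w\le C/(1+|x|)$, we obtain
\begin{equation}\label{real}
\sup_{x,y\in\mathbb R}|\G(x,y;\omega)|\le C(1+N)^2\le C\lambda^2\ln^2(2+\lambda/\omega).
\end{equation}

\subsection{Small frequencies}

At a long-range end, the ratio $\mu$ of the first component of $\phi$ to the second obeys
\begin{equation}\label{ric}
\frac{d\mu}{ds}=\frac{2\nu}{s}\,\mu-\omega n\,(1+\mu^2).
\end{equation}
Let $\epsilon=1/100$, let $\omega\in\Pi$ with $|\omega|\le\epsilon/R$, and put $s_1=\epsilon/|\omega|$. We follow $\mu$ from infinity to $s=R$ along a path with three pieces.

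The first piece is the ray $\arg(\omega s)=\pi/2$, down to $|s|=s_1$. With the inward parameter $\tau=-|s|$,
\[
\frac{d\ln\mu}{d\tau}=-\frac{2\nu}{|s|}+i|\omega|\,n\left(\mu+\frac1\mu\right).
\]
Since $|\arg n|<\pi/12$, the imaginary part is positive when $\arg\mu=\pi/4$ and negative when $\arg\mu=3\pi/4$. On the arc $|\mu|=2$ between these directions, the real part is at most $-|\omega n|(2\sin\frac\pi6-\frac12)<0$. At $\mu=0$ the velocity $i|\omega|n$ points between them. So $\mu$ cannot leave the sector $|\mu|\le2$, $\pi/4\le\arg\mu\le3\pi/4$. It starts there, because $\mu\to i$ at infinity.

The second piece is the arc $|s|=s_1$, of angle at most $\pi$, which leads to $\arg s=0$. Here the first term of eq.(\ref{ric}) only rotates $\mu$. So $|\mu|$ changes by at most $2\epsilon(1+|\mu|^2)$ per radian, and stays below $3$.

The third piece is the real segment from $s_1$ to $R$. At $|\mu|=3$ the inward derivative of $|\mu|$ is at most $-6\nu/s+20|\omega|<0$. So $|\mu|\le3$ on the segment.

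For a function $X$ on $\Pi$, let $X^{(1)}$ and $X^{(2)}$ be its values at $\omega=\xi e^{-i\pi/2}$ and $\omega=\xi e^{3i\pi/2}$, and let $\Delta X=X^{(1)}-X^{(2)}$. On the segment,
\[
\frac{d(s^{-2\nu}\mu)}{ds}=-\omega ns^{-2\nu}(1+\mu^2),\qquad
\frac{d\Delta\mu}{ds}=\left(\frac{2\nu}s-\omega n(\mu^{(1)}+\mu^{(2)})\right)\Delta\mu .
\]
Integrating, with $|\mu|\le3$ and $\nu\ge1$, we find
\begin{equation}\label{mu}
|\mu(R)|\le C|\omega|,\qquad|\Delta\mu(R)|\le C(R\xi/\epsilon)^{2\nu}.
\end{equation}

Now let $\mu_+=u_+/v_+$ and $\mu_-=v_-/u_-$. By eq.(\ref{ode}),
\[
\mp|\mu_\pm|'\le-2W|\mu_\pm|+|\omega|(1+|\mu_\pm|^2).
\]
For a long-range end this carries the bound $|\mu_\pm|\le C|\omega|$ across $I$ when $\omega$ is small. For a non-extreme horizon, eq.(\ref{volt}) gives $|\mu_-|<2$ at $x_-$, and this persists up to $x_+$ if $5|\omega|<4\epsilon_1$. So there is a $\delta\in(0,\epsilon/R]$, independent of $\lambda$, such that $|\mu_+|\le1/4$ and $|\mu_-|\le2$ on $I$ for $|\omega|\le\delta$.

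It follows that $|D|=|u_-v_+(1-\mu_+\mu_-)|\ge\frac12|u_-v_+|>0$ at every point of $I$. Moreover $(\ln v_+)'=-W+\omega\mu_+$ and $(\ln u_-)'=W-\omega\mu_-$. Hence $|v_+(x)|\le C|v_+(y)|$ and $|u_-(y)|\le C|u_-(x)|$ for $y\le x$ in $I$. By eq.(\ref{green}), $\G$ is bounded on $I\times I$.

To find its jump we use the identity $[a,b]c+[b,c]a+[c,a]b=0$, valid for any three vectors. With $\psi_-$ held fixed, the kernels built from $\psi_+^{(1)}$ and $\psi_+^{(2)}$ differ by
\begin{equation}\label{jump}
\frac{[\psi_+^{(1)},\psi_+^{(2)}]}{[\psi_-,\psi_+^{(1)}]\,[\psi_-,\psi_+^{(2)}]}\;\psi_-(x)\psi_-(y)^T .
\end{equation}
In the non-extreme case this is all of $\Delta\G$. In the extreme case we take $\psi_-=\psi_-^{(1)}$ in eq.(\ref{jump}), and then change $\psi_-$ with $\psi_+=\psi_+^{(2)}$ held fixed. This adds
\begin{equation}\label{jump2}
\frac{[\sigma_1\psi_-^{(1)},\sigma_1\psi_-^{(2)}]}{[\psi_-^{(1)},\psi_+]\,[\psi_-^{(2)},\psi_+]}\;\psi_+(x)\psi_+(y)^T .
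\end{equation}
Evaluate the brackets at $x_+$ in eq.(\ref{jump}) and at $x_-$ in eq.(\ref{jump2}). Each term is then at most $C|\Delta\mu(R)|$ for the corresponding end. Since $\nu\ge\lambda$, we have on $I\times I$, for $|\omega|\le\delta$ and $\xi\le\delta$,
\begin{equation}\label{low}
|\G|\le C,\qquad|\Delta\G|\le C(\xi/\delta)^{2\lambda}.
\end{equation}

\subsection{A strip without modes}

Let $\omega_0\ge\delta/2$ be real, and define $\chi_\pm=(\mu_\pm-i)/(\mu_\pm+i)$ at $x_\pm$. We first show that $\chi_\pm$ is analytic with $|\chi_\pm|\le2$ for $|\omega-\omega_0|\le c/\lambda$. At a non-extreme horizon this follows from eq.(\ref{volt}), since $\chi_-=-a_2/a_1$.

At a long-range end, put $\theta=c_1/(\nu+\omega_0)$ with $c_1$ small, and let $|\omega-\omega_0|\le\omega_0\theta/8$. This radius is at least $c/\lambda$, and $|\arg\omega|\le\theta/4$. On the ray $\arg s=\theta$, eq.(\ref{nb}) gives $|\arg n|\le\theta/2$. The components of $\phi$ therefore satisfy
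\[
\frac{d}{d|s|}\im(\phi_1\bar\phi_2)=-\im(\omega e^{i\theta}n)\,|\phi|^2<0 .
\]
As $\phi$ decays along the ray, $\im(\phi_1\bar\phi_2)>0$ on it. This means $|\phi_1-i\phi_2|<|\phi_1+i\phi_2|$. The propagator along the arc from $Re^{i\theta}$ to $R$ differs from the identity by at most $Cc_1$. So $|\chi_\pm|\le2$ if $c_1$ is small enough. The Schwarz lemma now gives
\begin{equation}\label{chi}
|\chi_\pm(\omega)-\chi_\pm(\omega_0)|\le C\lambda|\omega-\omega_0| .
\end{equation}

Suppose that $(H-\omega)\psi=g$ on $[x_-,x_+]$ and that $\psi$ is proportional to $\psi_\pm(\cdot,\omega)$ at $x_\pm$. Extend $\psi$ to the whole line by multiples of $\psi_\pm(\cdot,\omega_0)$, matching $u+iv$ at $x_+$ and $v+iu$ at $x_-$. The jumps at $x_\pm$ are at most $|\chi_\pm(\omega)-\chi_\pm(\omega_0)|\,|\psi(x_\pm)|$. The extension is the outgoing solution at the real frequency $\omega_0$ for a source with three parts: $g$, the term $(\omega-\omega_0)\psi$ on $[x_-,x_+]$, and point sources from the jumps. By eqs.(\ref{real}) and (\ref{chi}), and since $x_+-x_-\le C\lambda$,
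\[
\sup_{[x_-,x_+]}|\psi|\le C\lambda^3\Big(\|g\|_1+\lambda|\omega-\omega_0|\sup_{[x_-,x_+]}|\psi|\Big).
\]
For $|\omega-\omega_0|\le c\lambda^{-4}$ the last term can be absorbed. Taking $g=0$ shows that $D(\omega)\ne0$, and general $g$ then gives $|\G|\le C\lambda^3$. These discs, their mirror images and the disc $|\omega|\le\delta$ cover a strip. We have proved the following.

\begin{theorem}
For every Born-Infeld black hole there is a $c>0$ such that no QNM of index $\lambda$, whatever its overtone number, has $\im\omega\ge-\eta$, where $\eta=c\lambda^{-4}$. Moreover, $|\G|\le C\lambda^3$ on $I\times I$ for all $\omega\in\Pi$ with $|\im\omega|\le\eta$.
\end{theorem}

\section{Late-time decay of the spinor field}

Let $\psi_0$ be smooth and supported in $I$. We may assume $\eta\le\min(\delta,\frac12)$. For $t>0$ the solution of eq.(\ref{evol}) is
\[
\psi(t)=\frac1{2\pi i}\int_{\im\omega=\eta}e^{-i\omega t}\,\G(\omega)\psi_0\,d\omega .
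\]
We insert the identity
\[
\G\psi_0=-\frac{\psi_0}{\omega-i}-\frac{(H-i)\psi_0}{(\omega-i)^2}+\frac{\G(H-i)^2\psi_0}{(\omega-i)^2}.
\]
The first two terms integrate to zero and have no jump on the cut. By Theorem 1, the contour for the third can be lowered to $\im\omega=-\eta$, going around the cut. The origin contributes nothing, as $\G$ is bounded. So on $I$,
\begin{equation}\label{cut}
\left|\psi(t)+\frac1{2\pi}\int_0^\eta e^{-\xi t}\,\Delta\G(\xi)\psi_0\,d\xi\right|\le C\lambda^3e^{-\eta t}\|(H-i)^2\psi_0\|_1 .
\end{equation}

\subsection{The jump across the cut}

We now fix $\lambda$, and let the $O$ terms depend on it. By eq.(\ref{phi}), the numerators in eqs.(\ref{jump}) and (\ref{jump2}) are
\begin{equation}\label{num}
[\phi^{(1)},\phi^{(2)}]=-\frac{e^{i\pi\nu}\xi^{2\nu}}{c_\nu^2}\,S(-i\xi),\qquad
S(\omega)=[\Psi(z;\omega),\Psi(ze^{2\pi i};\omega)].
\end{equation}
The function $S$ does not depend on $z$. Evaluating it at $|z|=1$ shows that it is analytic at $\omega=0$. The continuation formula for Hankel functions \cite[10.11.3]{dlmf} gives
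\[
h^+(ze^{2\pi i})=h^+(z)+2ie^{-i\pi\nu}\sin(\pi\nu)\,h^-(z).
\]
Since $[h^+,h^-]=2i$, we get $S(0)=-4e^{-i\pi\nu}\sin\pi\nu$.

For integer $\nu$ this vanishes, and we need the next order. In that case $h^+$ is single-valued, and $dS/d\omega$ at $0$ is the increment of $[h^+,\partial_\omega\Psi]$ around $z=0$. By eq.(\ref{zeq}), at $\omega=0$,
\[
\frac{d}{dz}[h^+,\partial_\omega\Psi]=\frac bz\,[h^+,Jh^+]=\frac bz\,(h^+)^Th^+ .
\]
The increment is thus $2\pi ib$ times the constant term in the Laurent series of $(h^+)^Th^+$. Write $h^\pm=\mathsf j\pm i\mathsf y$, where $\mathsf j$ and $\mathsf y$ consist of Riccati-Bessel functions. Then $\mathsf j^T\mathsf j=O(z^{2\nu})$, and $\mathsf j^T\mathsf y$ is odd. Also $\mathsf j^T\mathsf j+\mathsf y^T\mathsf y=(h^+)^Th^-$ is a polynomial in $1/z$ with constant term $2$. So the constant term of $(h^+)^Th^+$ is $-2$, and $S=-4\pi ib\,\omega+O(\omega^2)$.

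Both cases can be written as
\begin{equation}\label{num2}
[\phi^{(1)},\phi^{(2)}]=-\frac{2\pi A}{\Gamma(\gamma)}\,\xi^{\gamma-1}+O(\xi^\gamma),
\end{equation}
where
\begin{equation}\label{A}
\begin{aligned}
\gamma&=2\nu+1,&A&=-\frac{2\sin\pi\nu}{\sqrt\pi}\,\frac{\Gamma(\nu+1)}{\Gamma(\nu+\frac12)}&&\text{if $\nu$ is not an integer},\\
\gamma&=2\nu+2,&A&=(-1)^{\nu+1}\,\frac{2b\,(2\nu+1)!}{[(2\nu-1)!!]^2}&&\text{if $\nu$ is an integer}.
\end{aligned}
\end{equation}

We also need the limit of $\phi$ itself. The vector $\zeta=z^\nu\Psi$ satisfies
\[
\frac{d\zeta}{dz}=\left(\frac\nu z\,(1+\sigma_3)+nJ\right)\zeta .
\]
Follow it inwards along a ray from $|z|=1$ to $|z|=R|\omega|$. The first term can only decrease the norm, so the propagator is bounded by $e^2$. We have $\zeta-z^\nu h^+=O(\omega)$ at $|z|=1$, and $|n-1|\le C|\omega/z|$ along the ray. Duhamel's formula gives $\zeta-z^\nu h^+=O(\omega\ln|\omega|)$. Therefore, uniformly in $\Pi$,
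\[
\phi(R,\omega)=(0,R^{-\nu})^T+O(\omega\ln|\omega|).
\]
Eq.(\ref{ode}) carries this estimate across $I$, and its solutions at $\omega=0$ are $u\propto\rho^\lambda$, $v\propto\rho^{-\lambda}$. At a non-extreme horizon $\psi_-$ is analytic at $\omega=0$, where it equals $\left((\rho/\rho_+)^\lambda,\,i(\rho_+/\rho)^\lambda\right)^T$. Consequently, for every choice of edges, the vectors $\psi_-/[\psi_-,\psi_+]$ in eq.(\ref{jump}) and $\psi_+/[\psi_-,\psi_+]$ in eq.(\ref{jump2}) are equal, up to $O(\xi\ln\xi)$, to
\begin{equation}\label{prof}
\Phi=\begin{pmatrix}\rho^\lambda\\ i\rho_+^{2\lambda}\rho^{-\lambda}\end{pmatrix}\qquad\text{and}\qquad
\Theta=\begin{pmatrix}0\\ \tilde\rho^{\,\alpha\lambda}\end{pmatrix}
\end{equation}
respectively. Recall that $\rho_+=0$ in the extreme case.

\subsection{The decay law}

We insert eqs.(\ref{num2}) and (\ref{prof}) in eq.(\ref{cut}), and use $\int_0^\infty e^{-\xi t}\xi^{\gamma-1}d\xi=\Gamma(\gamma)t^{-\gamma}$. This gives parts (a) and (b) of the theorem below.

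For the sum over partial waves we use the uniform bounds instead. If $\lambda\ge2$, eq.(\ref{low}) gives $|\Delta\G|\le C\xi^4$. Also $e^{-\eta t}\le C\lambda^{20}t^{-5}$. So eq.(\ref{cut}) yields
\[
\sup_I|\psi(t)|\le C\lambda^{23}\,t^{-5}\left(\|\psi_0\|_1+\|(H-i)^2\psi_0\|_1\right).
\]
For smooth spinor data these norms decrease faster than any power of $\lambda$. There are $2\lambda$ values of $m$, and $|{}_{\pm\frac12}Y_{lm}|\le\sqrt{\lambda/2\pi}$. The sum in eq.(\ref{sum}) can therefore be estimated term by term, which gives part (c).

\begin{theorem}
Consider a Born-Infeld black hole with $Q\ge0$ and $0<\beta\le\infty$. Let the massless Dirac field have smooth initial data with compact support in $r_+<r<\infty$. The following hold as $t\to\infty$, uniformly on compact subsets of that region.

(a) If the black hole is not extreme, each partial wave satisfies
\begin{equation}\label{tail}
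\psi(t,x)=(-1)^{\lambda+1}\frac{4M(2\lambda+1)!}{[(2\lambda-1)!!]^2}\,\frac{\Phi(x)}{t^{2\lambda+2}}\int\Phi^T\psi_0\,dy+O\!\left(\frac{\ln t}{t^{2\lambda+3}}\right).
\end{equation}

(b) If it is extreme, the right side of eq.(\ref{tail}) has the additional terms
\begin{equation}\label{tail2}
A\,\frac{\Theta(x)}{t^{\gamma}}\int\Theta^T\psi_0\,dy+O\!\left(\frac{\ln t}{t^{\gamma+1}}\right),
\end{equation}
where $\gamma$ and $A$ are given by eq.(\ref{A}) with $\nu=\alpha\lambda$ and $b=\tilde b$.

(c) In both cases the sum of all partial waves with $\lambda\ge2$ is $O(t^{-5})$.
\end{theorem}

The rates are attained whenever the integrals over the data are non-zero, which is the generic case. The two tails of an extreme black hole cannot cancel, since $\Phi$ and $\Theta$ then lie in different components. By (c), the full field generically follows the $\lambda=1$ waves, for which the coefficient in eq.(\ref{tail}) is $24M$.

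As a check, take $Q=0$ and $\lambda=1$. Then $\rho_+=M/2$, and the combinations $u\mp iv$ for $\Phi$ are $r-M$ and $\sqrt{r^2-2Mr}$. This agrees with the radial profiles of the $t^{-4}$ tail in \cite{mz1}.

\subsection{Comparison with the Reissner-Nordstr\"om black hole}

For the extreme Reissner-Nordstr\"om black hole, $\nu=\lambda$ is an integer. The term of order $t^{-2\nu-1}$ is absent, and both ends give $t^{-2\lambda-2}$. For finite $\beta$ we have $\alpha>1$, and the generic exponent of a partial wave at extremality is
\[
\min\left(2\lambda+2,\ 2\alpha\lambda+1\right).
\]
It is below the Reissner-Nordstr\"om value exactly when $2\lambda(\alpha-1)<1$. For $\lambda=1$ this means $\alpha<3/2$, which by eq.(\ref{alpha}) is $\beta^2Q^2>13/20$. The table gives the generic decay of the full field.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline\hline
Black hole&Parameters&Decay\\ \hline
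Reissner-Nordstr\"om&$0\le Q\le M$&$t^{-4}$\\ \hline
Born-Infeld, not extreme&all&$t^{-4}$\\ \hline
Born-Infeld, extreme&$1/4<\beta^2Q^2\le13/20$&$t^{-4}$\\ \hline
Born-Infeld, extreme&$13/20<\beta^2Q^2<\infty$&$t^{-1-2\alpha}$\\ \hline
\end{tabular}
\end{center}

In the last row the exponent takes every value strictly between $3$ and $4$. For large $\beta Q$, eqs.(\ref{alpha}) and (\ref{A}) give
\[
\gamma=3+\frac1{2\beta^2Q^2}+O\!\left((\beta Q)^{-4}\right),\qquad A=\frac1{\beta^2Q^2}+O\!\left((\beta Q)^{-4}\right).
\]
So the exponent tends to $3$ in the Maxwell limit, although it is $4$ in the Maxwell theory itself. The slow tail disappears only because its amplitude tends to zero.

This does not conflict with the WKB frequencies of \cite{fer}. They describe the ringing, which the tail outlasts.

\section{Conclusions}

We have proved that the massless Dirac field decays around every Born-Infeld black hole, whether it has one horizon, two horizons or a degenerate one. This settles, for all parameters, the stability question that \cite{fer} raised for this field. We have also found the exact rate and profile of the decay. Away from extremality, $Q$ and $\beta$ enter the leading term only through the radial profile. At extremality, an arbitrarily weak Born-Infeld correction slows the decay by almost a full power of $t$.

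The proofs use only properties (i)--(iii) of section 2, with $\alpha\ge1$. They apply unchanged to any other metric of the same form that has these properties.

Some questions remain open. The width $c\lambda^{-4}$ in Theorem 1 is enough for the sum over $\lambda$, but the WKB results suggest that the true width does not shrink with $\lambda$. Our constants are not uniform as extremality is approached, so the crossover between the two decay laws is not described. Finally, we have worked at fixed radius outside the horizon. The behavior of the spinor on the extreme horizon itself is a natural next problem.

\end{document}
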